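\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Lyapunov exponents and internal tangencies]
{A criterion for Lyapunov exponents to be bounded away from zero:\\
surface diffeomorphisms with internal tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact invariant sets of $C^2$ surface diffeomorphisms on which
domination fails only along finitely many orbits of tangency. The tangencies
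may have any finite order, and near each of them the set lies in a cusp around
the two tangent curves. We prove that the Lyapunov exponents of all invariant
measures are bounded away from zero if and only if the periodic points are
hyperbolic and the set contains no closed curve carrying an irrational
rotation. Nothing is assumed about the size of the curvature, of the Jacobian
or of the expansion. We also find the optimal bound on the exponent lost near
a homoclinic tangency. Examples show that neither the cusp condition nor the
finiteness of the order can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperbolicity and tangencies}
Let $f$ be a $C^2$ diffeomorphism of a closed Riemannian surface $M$ and let
$\Lambda$ be a compact invariant set. Only a neighbourhood of $\Lambda$ will
matter, so diffeomorphisms of the plane are included. An invariant splitting
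$T_\Lambda M=E\oplus F$ into line bundles is \textbf{dominated} if there are
$C>0$ and $\kappa<1$ such that
\[
\|Df^n|_{E_z}\|\le C\kappa^n\|Df^n|_{F_z}\|
\quad\text{for all } z\in\Lambda,\ n\ge0 .
\]
By an \emph{irrational curve} we mean a $C^1$ simple closed curve which is
invariant under an iterate of $f$, and on which that iterate is conjugate to an
irrational rotation. Pujals and Sambarino \cite[Theorem B]{PS} proved that
\emph{a compact invariant set with a dominated splitting, all of whose periodic
points are hyperbolic saddles, is the union of a uniformly hyperbolic set and
finitely many irrational curves}.

A tangency between a stable and an unstable manifold inside $\Lambda$ rules out
domination. If the tangency is \emph{internal}, that is, accumulated by
periodic points, then recurrent orbits pass arbitrarily close to it and lose an
arbitrarily large amount of expansion there. Rios \cite{Rio} constructed
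horseshoes of this kind on the boundary of uniform hyperbolicity. Cao, Luzzatto
and Rios \cite{CLR} proved that the Lyapunov exponents of these horseshoes
nevertheless stay away from zero. Their maps are affine except on one strip,
which is folded along explicit parabolas of large curvature.

Our aim is to replace this model by qualitative hypotheses. We consider
\emph{sets with confined tangencies}, defined in Section \ref{class}. Roughly
speaking, such a set contains finitely many orbits of homoclinic or
heteroclinic tangency of finite order, it lies in a cusp near each of them, and
every other orbit is dominated in a pointwise sense. The definition requires
no continuity, no uniformity and no expansion.

\subsection{Hyperbolicity and Lyapunov exponents}
We write $\chi^-(\mu)\le\chi^+(\mu)$ for the Lyapunov exponents of an ergodic
invariant probability measure $\mu$ on $\Lambda$. There are two evident sources
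of zero exponents: non-hyperbolic periodic points and irrational curves. We
show that in their absence the exponents cannot even approach zero.

\begin{theorem}\label{main}
For a set $\Lambda$ with confined tangencies the following are equivalent.
\begin{enumerate}
\item[(a)] There is $\chi>0$ such that no invariant probability measure on
$\Lambda$ has a Lyapunov exponent in $(-\chi,\chi)$.
\item[(b)] All periodic points in $\Lambda$ are hyperbolic, and $\Lambda$
contains no irrational curve.
\end{enumerate}
When they hold, $\Lambda$ contains only finitely many sinks and sources, and
every other ergodic measure satisfies $\chi^-(\mu)\le-\chi$ and
$\chi^+(\mu)\ge\chi$.
\end{theorem}

For horseshoes, and more generally for totally disconnected sets, the criterion
involves only periodic points.

\begin{corollary}
Let $\Lambda$ be a totally disconnected set with confined tangencies whose
periodic points are hyperbolic saddles. Then there is $\chi>0$ such that at
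every point of period $n$ one eigenvalue of $Df^n$ has modulus at least
$e^{\chi n}$ and the other has modulus at most $e^{-\chi n}$.
\end{corollary}

The value of $\chi$ depends on the global dynamics, since $\Lambda$ may contain
weak saddles far from the tangencies. The loss caused by a tangency itself can
be computed exactly.

\begin{theorem}\label{sharp}
Let $\Lambda$ be a set with confined tangencies. Suppose that it has a single
orbit of tangency, of order $k$, homoclinic to a fixed point $p$ whose
eigenvalues have moduli $\lambda<1<\sigma$. Put
\[
\Delta=\Bigl(1-\frac1k\Bigr)\min\{\log\sigma,-\log\lambda\}.
\]
If ergodic measures $\mu_i$ on $\Lambda$ converge to $\delta_p$, then
\[
\liminf\chi^+(\mu_i)\ge\log\sigma-\Delta,
\qquad
\limsup\chi^-(\mu_i)\le\log\lambda+\Delta .
\]
For all $\lambda,\sigma,k$ there is an example in which both are equalities.
\end{theorem}

The horseshoes of \cite{CLR} have confined tangencies, so Theorem \ref{main}
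extends the theorem of that paper. The bounds of type (a) that we know of in
the presence of tangencies concern particular families. Besides \cite{CLR},
they include real polynomial maps of maximal entropy \cite{BS}, strongly
dissipative H\'enon-like maps at the first bifurcation \cite{CLR2}, and a large
set of parameters beyond it \cite{Tak1}. For strongly dissipative H\'enon-like
maps, Takahasi \cite{Tak2} estimated the drop of the unstable exponent under
weak limits, which is the question addressed by Theorem \ref{sharp}.

Theorem \ref{main} is a two-dimensional counterpart of the results of
Ma\~n\'e \cite{Man} and van Strien \cite{vS} on one-dimensional maps without
recurrent critical points. Critical points of surface diffeomorphisms were
introduced in \cite{PRH}. Recently Crovisier and Pujals \cite{CP} proved that
mildly and sufficiently dissipative diffeomorphisms of the disc with
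non-recurrent critical set have finitely many non-trivial homoclinic classes.
Non-recurrence alone does not give (a), as the last example in Section
\ref{examples} shows. We do not treat tangencies that are recurrent,
non-periodic (as the cubic ones in \cite{LR2} may be) or unconfined.

\subsection{Overview of the paper}
Section \ref{class} contains the definitions and the examples. In Section
\ref{charts} we construct charts which shrink near the tangencies and in which
$f$ has bounded geometry. Boxes of a similar kind were used for the model of
\cite{Rio} by Leplaideur and Rios \cite{LR}. In Section \ref{splitting} we show
that the derivative is uniformly dominated in these charts.

Section \ref{expansion} is the core of the paper. There we control the
expansion along the whole past of an orbit which has just spent a long time
near a saddle. As in the method of Denjoy and Schwartz, and as in \cite{PS}, we
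bound the total length of the preimages of an arc by comparing it with the area
of a family of boxes. We do not try to make the boxes disjoint. Instead we show
that overlaps come from rare returns and contribute little. The theorems are
deduced in Section \ref{lyapunov}.

\section{Sets with confined tangencies}\label{class}

\subsection{Definitions}
Let $p,q$ be hyperbolic periodic saddles, possibly equal, and let
$t\in W^u(p)\cap W^s(q)$. Let $\gamma^u,\gamma^s$ be small arcs of these two
manifolds around $t$. We call $t$ a \emph{tangency of order} $k$,
$2\le k<\infty$, if $f$ is $C^k$ and, in $C^k$ coordinates in which $\gamma^s$
is the horizontal axis, $\gamma^u$ is the graph of a function with a zero of
order exactly $k$ at $t$.

\begin{definition}
A tangency $t\in\Lambda$ of order $k$ is \emph{confined} if there is $C$ such
that
\begin{equation}\label{cusp}
\dist(z,\gamma^s)\le C\dist(z,t)^k\quad\text{for all $z\in\Lambda$ near $t$.}
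\end{equation}
\end{definition}

This condition is equivalent to the same one for $\gamma^u$, and it passes to
the other points of the orbit of $t$. It holds in particular if, near $t$, the
set $\Lambda$ lies between $\gamma^s$ and $\gamma^u$.

\begin{definition}
We say that $\Lambda$ is a \emph{set with confined tangencies} if there is a
finite union $O$ of orbits of confined tangencies such that, for every
$z\in\Lambda\setminus O$ and every non-zero $v\in T_zM$,
\begin{equation}\label{regular}
\N_n(v):=\frac{\|Df^n(z)v\|^2}{|\det Df^n(z)|}\longrightarrow\infty
\quad\text{as $n\to+\infty$ or as $n\to-\infty$.}
\end{equation}
\end{definition}

The quantity $1/\N_n$ is the projective derivative used in \cite{PRH,CP} to
define critical points. Condition \eqref{regular} holds at $z$ whenever there
are unit vectors $v^s,v^u$ such that $\|Df^nv^u\|/\|Df^nv^s\|$ tends to
$\infty$ as $n\to+\infty$ and to $0$ as $n\to-\infty$. This follows from
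$|\det Df^n(z)|\le C(z)\|Df^nv^s\|\,\|Df^nv^u\|$.

\subsection{Horseshoes with internal tangencies}
The maps of \cite{Rio,CLR} have derivative $\pm\diag(\lambda,\sigma)$, with
$\lambda<1/3$ and $\sigma>3$, except on a strip whose vertical lines are sent
to the parabolas $y=c(x-q)^2-\lambda x_0$, $0\le x_0\le1$. Since
$\Lambda\subset\{y\ge0\}$, the point $(q,0)$ is a confined tangency of order
$2$.

Let us check \eqref{regular}. At a step which lands on a parabola, the
derivative is a diagonal matrix whose entries have ratio at most
$\lambda/\sigma$, followed by an isometry taking the vertical to the tangent of
the parabola. Let $a,a'$ be the angles of these tangents with the horizontal at
two consecutive landings, $n$ iterates apart. For large $c$,
\cite[Lemma 1]{CLR} gives $a\ge2\sigma^{-n/2}$ and $a'\ge2\lambda^{n/2}$.

Take a vector making an angle at least $a/2$ with the horizontal at the first
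landing. At the second it deviates from the tangent by at most
$(\lambda/\sigma)^n\cot(a/2)\le a'/2$, so it makes an angle at least $a'/2$
with the horizontal. Along its orbit the quantity $|v_2|\,\|v\|/|\det|$ is a
lower bound for $\N$. It does not decrease at affine steps, and from one
landing to the next it is multiplied by at least
$(\sigma/\lambda)^n\sin(a/2)\sin(a'/2)\ge2$. Hence $\N\to\infty$ in forward
time; if there is a last landing, this is clear because $v_2\neq0$. Any other
vector makes an angle at least $a/2$ with the parabola, and the same
computation applies in backward time with the axes exchanged. Orbits with no
landing satisfy \eqref{regular} trivially.

\subsection{Sharpness}\label{examples}
The following are instances of the classical model of a homoclinic tangency;
see \cite{DGG} for a detailed study of the conservative case. Take a $C^\infty$
diffeomorphism which equals $(\lambda x,\sigma y)$ near the segments
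$[0,1]\times\{0\}$ and $\{0\}\times[0,1]$. Suppose that an iterate $f^N$ is
given near $(0,1)$ by
\[
(x,1+v)\mapsto\bigl(1-\epsilon v,\ \epsilon x+\varphi(v)\bigr),
\qquad\epsilon=\pm1,\quad\varphi(0)=\varphi'(0)=0 .
\]
For large $n$, each small solution $v=v_n$ of
\[
\varphi(v)=\sigma^{-n}(1+v)-\epsilon\lambda^n(1-\epsilon v)
\]
gives a point $(1-\epsilon v,\sigma^{-n}(1+v))$ of period $n+N$. The derivative
over the period has trace $\sigma^n\varphi'(v)$ and determinant
$(\lambda\sigma)^n$. In each case below we take the solution $v_n>0$ and let
$\Lambda$ be the closure of the union of these orbits, for large $n$. It
consists of these orbits, the origin and the orbit of the tangency $(1,0)$. All
its periodic points turn out to be saddles, so \eqref{regular} and (b) hold.

\emph{Equality in Theorem \ref{sharp}.} Let $\epsilon=-1$ and
$\varphi(v)=v^k$. Then $\Lambda$ lies between the two tangent curves, and
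$v_n^k$ is comparable to $\max\{\sigma^{-n},\lambda^n\}$. The trace is
comparable to $\sigma^ne^{-n\Delta}$, and its square is much larger than the
determinant. So the exponents tend to $\log\sigma-\Delta$ and
$\log\lambda+\Delta$, while the periodic measures tend to the Dirac mass at the
origin.

\emph{The order must be finite.} Let $\lambda\sigma=1$, $\epsilon=-1$ and
$\varphi(v)=e^{-1/v^2}$. Again $\Lambda$ lies between the two curves. Now $v_n$
is comparable to $n^{-1/2}$ and the trace to $n^{3/2}$, so the exponents tend
to zero.

\emph{The tangency must be confined.} Let $\lambda\sigma=1$, $\epsilon=1$ and
$\varphi(v)=v^2$. Then $v_n=2\lambda^n$ and the trace equals $4$. There is a
single orbit of tangency, it is quadratic, and the exponents tend to zero.

\section{The charts}\label{charts}

Let $\Lambda$ be a set with confined tangencies. Replacing $f$ by an iterate,
we assume that the saddles associated with $O$ are fixed. Let $P$ be the set of
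these saddles and $k_*\ge2$ an upper bound for the orders such that $f$ is
$C^{k_*}$. Put
\[
X=O\cup P,\qquad\Lambda^\circ=\Lambda\setminus\bigl(W^s(P)\cup W^u(P)\bigr).
\]
The set $X$ is compact. The set $\Lambda^\circ$ has full measure for every
ergodic measure on $\Lambda$ other than the $\delta_p$, $p\in P$. We consider
orbits $z_j=f^j(z)$ in $\Lambda^\circ$, and use the maximum norm on $\R^2$.

The letters $C,c$ and the symbols $\lesssim,\approx$ refer to positive
constants which do not depend on the orbit. We shall choose a large integer
$n_0$ and then a small $\delta>0$. Until these are fixed, after Lemma
\ref{bound}, \emph{the constants do not depend on $n_0$ or $\delta$}.

\subsection{Passages and folds}
Near $p\in P$ take $C^{k_*}$ coordinates $(x,y)$ in which $f=(f_1,f_2)$
satisfies $f_1(0,y)=f_2(x,0)=0$ and the $x$-axis is stable. Let
$\lambda<1<\sigma$ be the moduli of the eigenvalues; they depend on $p$. Let
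$V$ be the union of the squares $\{|x|,|y|\le h\}$. We fix $h$ small and such
that each orbit in $O$ avoids $\partial V$ and meets $V$ in exactly two
half-orbits. One lies on a $y$-axis and ends at a point $t^-$. The other lies
on an $x$-axis and starts at a point $t^+=f^N(t^-)$.

A \emph{passage} is a maximal interval of times spent in $V$. Number its times
$0,\dots,n$, from the \emph{entry} to the \emph{exit}, and call $n$ its length.
The coordinates $(x_j,y_j)$ of $z_j$ are non-zero. We have
$|f_1/x|=\lambda+O(|x|+|y|)$, $\partial_yf_1=O(|x|)$, and the analogous
estimates for $f_2$. Therefore
\[
\diag(x_{j+1},y_{j+1})^{-1}Df(z_j)\diag(x_j,y_j)=I+O(|x_j|+|y_j|).
\]
The errors sum to $O(h)$ along the passage. Hence, for $0\le j\le l\le n$,
\begin{equation}\label{saddle}
|x_j|\approx\lambda^j,\qquad|y_j|\approx\sigma^{j-n},\qquad
Df^{l-j}(z_j)=\diag(x_l,y_l)(I+R)\diag(x_j,y_j)^{-1},
\end{equation}
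where the entries of $R$ are at most $1/10$ in modulus. A passage is
\emph{long} if $n\ge n_0$.

A \emph{fold} is a time interval $[j,j+N]$ such that $z_j$ is within $\delta$
of one of the points $t^-$. Its \emph{order} $k$ is that of $t^-$, and its
\emph{depth} is $d=|y(z_j)-y(t^-)|$. For small $\delta$, a fold joins the exit
of a long passage to the entry of another. By \eqref{cusp} we have
$d\approx\dist(z_j,t^-)>0$, $|x(z_j)|\lesssim d^k$ and
$|y(z_{j+N})|\lesssim d^k$. Thus, by \eqref{saddle},
\begin{equation}\label{depth}
\lambda^n\lesssim d^k\ \text{ for the preceding passage},\qquad
\sigma^{-n}\lesssim d^k\ \text{ for the following passage}.
\end{equation}

Borrowing the terms of \cite{BC}, we call a time \emph{bound} if it lies in a
fold or strictly inside a long passage, and \emph{free} otherwise. A
\emph{bound period} is a maximal interval of bound times, together with the
adjacent free time at each finite end. It is a finite or infinite chain of long
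passages joined by folds. By continuity, for every $n$, if $z_j$ is close
enough to $X$ then $j$ is bound and its bound period contains a passage of
length at least $n$.

\subsection{Construction of the charts}
Consider a long passage $[0,n]$. Let $d,k$ be the depth and order of the fold
ending at its entry, and $d',k'$ those of the fold starting at its exit. If a
fold is absent we take depth $1$ and order $2$. Define $\tau,\tau'$ by
\[
\tau^{k-1}=\tau'^{\,k'-1}=\omega:=(\sigma/\lambda)^{1-1/(2k_*)},
\]
and note that $\tau^k>\sigma$ and $\tau'^{\,k'}>1/\lambda$. Put
\[
d_j=\min\{1,d\tau^j\},\quad d_j'=\min\{1,d'\tau'^{\,n-j}\},\qquad
a_j=d_j\,d_j'^{\,k'},\quad b_j=d_j^{\,k}\,d_j'.
\]
By \eqref{depth}, the number of $j$ with $d_j<1$ plus the number with $d'_j<1$
is at most
\[
C+n\,\frac{(1-1/k)\log\sigma+(1-1/k')\log(1/\lambda)}{\log\omega}
\le C+n\,\frac{1-1/k_*}{1-1/(2k_*)} .
\]
So, if $n_0$ is large, these two sets of times are separated by at least $cn$
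times at which $a_j=b_j=1$. In particular $(a_0,b_0)=(d,d^k)$,
$(a_n,b_n)=(d'^{\,k'},d')$, and $b_j/a_j$ grows by a factor at most $\omega$ at
each step. Moreover
\begin{equation}\label{ysmall}
|y_j|\lesssim\sigma^jd^k=(\sigma/\tau^k)^j\,b_j\quad\text{when }d_j<1,
\end{equation}
and in the same way $|x_j|\lesssim a_j$ when $d_j'<1$.

We define charts $\psi_z$, with $\psi_z(0)=z$, on a small fixed ball of $\R^2$.
\begin{itemize}
\item In a long passage, $\psi_{z_j}(\xi,\eta)=(x_j+a_j\xi,\ y_j+b_j\eta)$.
\item Inside a fold $[j,j+N]$, $\psi_{z_{j+l}}=f^l\circ\psi_{z_j}$ for $0<l<N$.
\item At all other times $\psi_z$ is the exponential map in an orthonormal
frame.
\end{itemize}
All choices, here and below, can be made Borel. Put
$g_z=\psi_{f(z)}^{-1}\circ f\circ\psi_z$. Call a time \emph{isotropic} if it is
not in a fold, and is not a time of a long passage at which
$(a_j,b_j)\ne(1,1)$. Free times are isotropic.

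\begin{lemma}\label{geometry}
\begin{enumerate}
\item[(i)] The charts are uniformly Lipschitz. They are uniformly bi-Lipschitz
at isotropic times, and also on any set at positive distance from $X$, with a
constant depending on that distance.
\item[(ii)] On a ball of fixed radius the first and second derivatives of the
$g_z$ are uniformly bounded, and $|\det Dg_z|\ge c$.
\item[(iii)] The derivative $H$ at $0$ of the composition of the $g_z$ along a
fold satisfies $|H_{22}|\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the last claim of (i) needs an argument. If $d_j$ is small, then $d$ and
$|y_j|$ are small. So $z_j$ is close to the saddle if $j$ is large, and close
to $f^j(t^+)$ otherwise. The same holds for $d_j'$ and for folds of small
depth.

Now consider a step of a long passage. The ratios $a_{j+1}/a_j$ and
$b_{j+1}/b_j$ are bounded above and below, which gives the bound on the
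determinant. Suppose $d_j<1$; the case $d_j'<1$ is symmetric. Then
$b_j=a_j^k\le a_j$, and the only derivatives that are not obviously bounded are
\[
\frac{a_j}{b_{j+1}}\,\partial_xf_2\quad\text{and}\quad
\frac{a_j^2}{b_{j+1}}\,\partial_x^2f_2 .
\]
On the image of the chart $|y|\lesssim b_j$, by \eqref{ysmall}. Since
$\partial_xf_2=O(|y|)$, the first is bounded. The second is bounded if $k=2$
because $a_j^2=b_j$. If $k\ge3$ it is bounded because $f$ is $C^3$, so that
$\partial_x^2f_2=O(|y|)$.

In a fold every $g_z$ but the last is the identity. Write $f^N=(G_1,G_2)$ in
the saddle coordinates, centred at $t^-$ and $t^+$. The function $G_2(0,y)$ has
a zero of order exactly $k$ at $0$. On the image of the chart
$|x|\lesssim d^k$ and $|y|\approx d$, so
\[
|\partial_yG_2|\approx d^{k-1},\qquad|\partial_y^2G_2|\lesssim d^{k-2}.
\]
Up to a constant, the last map is $(d^{-1}G_1,\,d^{-k}G_2)$ evaluated at
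$(x+d^k\xi,\ y+d\eta)$. Its determinant is $\det Df^N$, and (ii) and (iii)
follow on differentiating. At all remaining steps both charts are uniformly
equivalent to the exponential map in the $C^2$ sense.
\end{proof}

\section{The dominated splitting}\label{splitting}

Let $A_{j,l}=Dg_{z_{l-1}}(0)\cdots Dg_{z_j}(0)$. We first estimate these
matrices inside a bound period.

\begin{lemma}\label{bound}
Suppose that $n_0$ is large and $\delta$ is small. Let $j\le l$ belong to one
bound period, and let $\nu$ be the number of folds meeting $[j,l]$.
\begin{enumerate}
\item[(i)] $\|A_{j,l}\|^2\ge c\,e^{c(l-j)}|\det A_{j,l}|$.
\item[(ii)] If $l$ is the last time of the period, then
$\sum_j\|A_{j,l}\|^{-1}\le C$, the sum being over the whole period.
\item[(iii)] If $j$ is an entry and $l$ is an exit, then
\[
\|A_{j,l}\|\ge d_*\,C^{-1-\nu}\prod\sigma^nd^{k-1}\ge c\,d_*\,e^{c(l-j)} .
\]
The product is over the passages in $[j,l]$, the numbers $d,k$ refer to the
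fold preceding each passage, and $d_*$ is the first of the $d$'s.
\end{enumerate}
\end{lemma}

\begin{proof}
For a step $m\to m+1$ of a passage put $\lambda_m=\lambda a_m/a_{m+1}$ and
$\sigma_m=\sigma b_m/b_{m+1}$. Then
$\lambda_m/\sigma_m\le(\lambda/\sigma)^{1/(2k_*)}<1$. For a step of a fold put
$\lambda_m=\sigma_m=1$. We claim that
\begin{equation}\label{product}
\|A_{j,l}\|\ge C^{-1-\nu}\prod_{j\le m<l}\sigma_m,\qquad
|\det A_{j,l}|\le C^{1+\nu}\prod_{j\le m<l}\lambda_m\sigma_m .
\end{equation}
The second inequality follows from \eqref{saddle} and Lemma \ref{geometry}. For
the first we follow the vector $(0,1)$ from time $j$.

In a passage put $\alpha_m=|x_m|/a_m$, $\beta_m=|y_m|/b_m$ and
$q_m=\alpha_m/\beta_m$. Take a vector $(\xi,\eta)$ with $|\xi|\le q_m|\eta|$ at
time $m$. By \eqref{saddle}, at any later time $m'$ of the passage it satisfies
$|\xi|\le2q_{m'}|\eta|$, and its second component has been multiplied by a
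factor comparable to $\beta_{m'}/\beta_m\approx\sigma_m\cdots\sigma_{m'-1}$. By
\eqref{depth},
\[
q_0\approx\sigma^nd^{k-1}\gtrsim\sigma^{n/k},\qquad
q_n\approx\lambda^nd'^{\,1-k'}\lesssim\lambda^{n/k'} .
\]
So for large $n_0$ our vector is almost vertical at the exit. By Lemma
\ref{geometry}(iii), the next fold multiplies its second component by at least
$c/2$, and leaves it with $|\xi|\le C|\eta|$. This is at most $q_0|\eta|$ for
the next passage, so we can continue. This proves \eqref{product}.

Since $\nu\le2+(l-j)/n_0$, item (i) follows for large $n_0$. The product of the
$\sigma_m$ over a whole passage is $\sigma^nd^k/d'$. This gives the first
inequality in (iii). The second follows for large $n_0$ from
$\sigma^nd^{k-1}\gtrsim\sigma^{n/k}$.

For (ii), note that in a passage $\beta_n\approx1/d'$ and, by \eqref{saddle}
and \eqref{ysmall},
\[
\beta_m\lesssim(\sigma/\tau^k)^m+\sigma^{m-n}/d' .
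\]
Hence $\sum_m\beta_m/\beta_n\le C$. Moreover $\beta_n/\beta_0\gtrsim1/d'$, which
is $\gtrsim1/\delta$ for every passage of the period but the last. Consider the
passage which is followed by $s$ further passages in the period. By
\eqref{product}, its times and those of the fold before it contribute at most
$C$ to the sum if $s=0$, and at most $C^{s+1}\delta^{s-1}$ if $s\ge1$. The
series converges for small $\delta$.
\end{proof}

We now fix $n_0$ and $\delta$, and allow the constants to depend on them.

We shall use a standard criterion which goes back to Sacker, Sell and Selgrade;
see \cite[Theorem 1.2]{DFLY}. Consider a continuous cocycle of $2\times2$
matrices with determinant of modulus one, over a homeomorphism of a compact
metric space. The following are equivalent: the norms of the products grow
uniformly exponentially; no non-zero vector has a bounded two-sided orbit;
there is a continuous invariant splitting into a uniformly contracted line and
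a uniformly expanded line.

\begin{proposition}\label{domination}
After composing the charts with linear maps which are uniformly bounded and
have uniformly bounded inverses, we have
\[
Dg_z(0)=\diag(s_z,u_z),\qquad|s_z|\le\kappa|u_z|,
\]
for some $\kappa<1$ and all $z\in\Lambda^\circ$.
\end{proposition}

\begin{proof}
Divide each $Dg_z(0)$ by the square root of the modulus of its determinant.
Each orbit in $\Lambda^\circ$ then gives a two-sided sequence of matrices in a
fixed compact set. Let $\Omega$ be the closure of the set of these sequences in
the product topology. We show that the natural cocycle over the shift on
$\Omega$ has no bounded orbit.

Take an element of $\Omega$, the limit of the sequences of points $z^{(i)}$.
After passing to a subsequence, for each time $j$ the properties of being free
and of being isotropic do not depend on $i$, for large $i$. Suppose first that
no time is free. Then the limit satisfies the inequality in Lemma
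\ref{bound}(i) for all $j\le l$. The elements of $\Omega$ with this property
form a compact invariant set, and the criterion shows that they have no bounded
orbit.

Otherwise we may assume that time $0$ is free and that $z^{(i)}\to z$. Then
$z\in\Lambda\setminus X$. By Lemma \ref{geometry}(i) we may also assume that,
for each $j$, the derivatives at $0$ of the charts at $z_j^{(i)}$ converge to
an isomorphism from $\R^2$ to $T_{z_j}M$. At isotropic times these isomorphisms
and their inverses are uniformly bounded.

There are infinitely many such times in both directions. Indeed, let $j>0$ be
non-isotropic for $z^{(i)}$. The maximal run of non-isotropic times containing
$j$ surrounds a single fold, of depth $d$ say, and has length
$\lesssim1+\log(1/d)$. By \eqref{depth} this is $\lesssim n$, where $n$ is the
length of the passage preceding the fold. That passage starts at a time $\ge0$
and has at least $cn$ isotropic times before the run, so $cn\le j$. Hence
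$[j,Cj]$ contains an isotropic time, with $C$ independent of $i$. Negative
times are symmetric.

A bounded orbit would therefore give a non-zero $v\in T_zM$ with $\N_j(v)$
bounded along a sequence $j\to+\infty$ and along a sequence $j\to-\infty$. This
contradicts \eqref{regular}.

The criterion now gives an invariant splitting with angles bounded below. Take
it as the pair of axes. Then the products of $\rho_z=|s_z/u_z|$ along orbits
decay uniformly exponentially. For $\kappa<1$ close to $1$ the function
$m(z)=\sum_{n\ge0}\kappa^{-n}\rho_{z_0}\cdots\rho_{z_{n-1}}$ is bounded above
and below, and $\rho_z\,m(f(z))\le\kappa\,m(z)$. It remains to multiply the
first coordinate by $m(z)$.
\end{proof}

From now on we use these charts. Lemma \ref{geometry}(i) and (ii) remain valid,
so $|s_z|\approx|u_z|\approx1$. Put
\[
U_{j,l}=|u_{z_j}\cdots u_{z_{l-1}}|,\qquad Z(z)=\sum_{j\le0}U_{j,0}^{-1}.
\]
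Then $U_{j,l}\approx\|A_{j,l}\|$, so Lemma \ref{bound}(ii) and (iii) hold for
$U_{j,l}$, up to a constant factor.

\section{Uniform expansion at the end of a bound period}\label{expansion}

In this section we assume that all periodic points in $\Lambda$ are hyperbolic.
Let $K\subset\Lambda^\circ$ be the set of points for which time $0$ is free. It
is at positive distance from $X$. Let $K'$ be the set of points of
$\Lambda^\circ$ whose distance from $X$ is at least half of that of $K$.

Let $Y_0$ be the closure of the union of the supports of the ergodic measures
on $\Lambda$. The basin of a sink meets $Y_0$ only in the orbit of the sink,
and similarly for sources. So sinks and sources are isolated in $Y_0$, and
removing them leaves a compact invariant set $Y$. Every neighbourhood of $Y$
contains all but finitely many points of $Y_0$. Our goal is the following.

\begin{proposition}\label{core}
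There are $n_*$, $C_*$ and a neighbourhood $\U$ of $Y$ with the following
property. Let $z\in\Lambda^\circ$ have its orbit in $\U$. If $0$ is the last
time of a bound period which contains a passage of length at least $n_*$, then
$Z(z)\le C_*$.
\end{proposition}

\subsection{Distortion}
Using a bump function, we extend each $g_z$ from the ball of a small radius $r$
to a diffeomorphism $\hat g_z$ of $\R^2$ with bounded second derivatives and
with $\|D\hat g_z-Dg_z(0)\|\lesssim r$. Write
$\hat g_{j,l}=\hat g_{z_{l-1}}\circ\dots\circ\hat g_{z_j}$. Call $(\xi,\eta)$ a
\emph{$u$-vector} if $|\xi|\le|\eta|/2$ and an \emph{$s$-vector} if
$|\eta|\le|\xi|/2$. We define $u$-curves and $s$-curves accordingly.

Let $e^{2\theta}=\kappa^{-1/4}$, and fix $r$ so small that the following hold.
The map $\hat g_z$ preserves $u$-vectors and contracts their slopes $\xi/\eta$
by a uniform factor less than $1$. Its inverse preserves $s$-vectors. The map
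$\hat g_z$ multiplies $|\xi|$ by at most $|s_z|e^\theta$ on $s$-vectors, and
multiplies $|\eta|$ by at least $|u_z|e^{-\theta}$ on $u$-vectors. At a point
$w$ the last factor is also $|u_z|\exp O(|w|)$. The \emph{growth} of a
$u$-vector will mean that of $|\eta|$, and the \emph{length} of a $u$-curve
will mean that of its projection to the $\eta$-axis.

\begin{lemma}\label{compare}
Let $w_m,w_m'$, $j\le m\le l$, be two orbits of the maps $\hat g_{z_m}$. The
growths of any $u$-vectors at $w_j$ and at $w_j'$ under $\hat g_{j,l}$ have
ratio at most $C\exp\bigl(C\sum_m|w_m-w_m'|\bigr)$. Moreover the growth at
$w_j$ is comparable to $\|D\hat g_{j,l}(w_j)\|$.
\end{lemma}

\begin{proof}
Let $\pi_m$ be the difference of the slopes at time $m$. For some $\kappa'<1$
we have $|\pi_{m+1}|\le\kappa'|\pi_m|+C|w_m-w_m'|$. The logarithms of the
one-step growths differ by at most $C(|\pi_m|+|w_m-w_m'|)$. Summing gives the
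first claim. The second follows by taking $w'=w$, since $(0,1)$ and $(1/2,1)$
are $u$-vectors and form a basis.
\end{proof}

\begin{lemma}\label{backward}
There is $\eps_0>0$ with the following property. Let $[j,l]$ be a final segment
of a bound period. Let $\gamma_m$, $j\le m\le l$, be $u$-arcs through $0$, of
lengths $\ell_m$, with $\hat g_{z_m}(\gamma_m)=\gamma_{m+1}$. If
$\ell_l\le\eps_0$, then $\sum_m\ell_m\le C\ell_l$.
\end{lemma}

\begin{proof}
Since $\ell_m\lesssim\ell_{m+1}$, we have
$\ell_m\le\ell_l\,U_{m,l}^{-1}\exp\bigl(C\sum_{m<m'\le l}\ell_{m'}\bigr)$. By
Lemma \ref{bound}(ii) and downward induction, $\ell_m\le2\ell_l\,U_{m,l}^{-1}$
if $\eps_0$ is small. Now sum over $m$.
\end{proof}

The next lemma is the only place in this section where the hyperbolicity of the
periodic points is needed, apart from the definition of $Y$.

\begin{lemma}\label{diverge}
For every $T$ there are $n$ and a neighbourhood $\U$ of $Y$ such that
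$\sum_{j=0}^nU_{0,j}\ge T$ for all $z\in K'\cap\U$.
\end{lemma}

\begin{proof}
Otherwise there are $z^{(i)}\in K'$, converging to some $z\in Y$, with
$\sum_{j\le i}U_{0,j}<T$. We have $|g_z(w)|\le|u_z|\,|w|\,e^{C|w|}$. By
induction, if $|w|\le c/T$ then the orbit of $w$ in the charts along $z^{(i)}$
satisfies $|w_j|\le2U_{0,j}|w|\le r$ for $j\le i$. By Lemma \ref{geometry}(i),
and letting $i\to\infty$, there is a ball $B$ around $z$ with
$\sum_{j\ge0}\diam f^j(B)<\infty$.

Some ergodic measure $\mu$ on $\Lambda$ gives positive mass to $B$. Since
$\mu(f^j(B))=\mu(B)$ and the diameters tend to zero, $\mu$ has an atom. So
$\mu$ is carried by a periodic orbit which meets $B$ and attracts all of $B$.
Being hyperbolic, this orbit is a sink. Thus $z\in Y$ lies in the basin of a
sink, which is impossible.
\end{proof}

\subsection{Proof of Proposition \ref{core}}
We choose, in this order, a small $\eps>0$, a large $L$, a large $T$, and then
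$n_*$ and $\U$ as given by Lemma \ref{diverge}. The constants $C,c$ do not
depend on any of these. Let $[i,0]$ be the bound period ending at $0$, so that
$i\le-n_*$. If $i=-\infty$ we conclude by Lemma \ref{bound}(ii), so we assume
that $i$ is finite.

Fix $j_0<i$. The image of the vertical axis under $\hat g_{j_0,0}$ is a
$u$-curve through $0$. Let $\gamma_0$ be its part in $\{|\eta|\le\eps/2\}$. For
$j_0\le j\le0$ put $\gamma_j=\hat g_{j,0}^{-1}(\gamma_0)$, and let $\ell_j$ be
the length of this $u$-arc. We prove by downward induction that
\begin{equation}\label{total}
S_j:=\sum_{j\le l\le0}\ell_l\le L .
\end{equation}
For $j\ge i$, Lemma \ref{backward} gives $S_j\le C\eps$. Now let $j<i$ and
suppose $S_{j+1}\le L$. Then $S_j\le CL$. By Lemma \ref{compare} there is
$D=D(L)$ such that, for $j\le l\le l'\le0$,
\begin{equation}\label{distortion}
\begin{gathered}
\text{the number $U_{l,l'}$, and the growth of any $u$-vector at a point of
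$\gamma_l$ under $\hat g_{l,l'}$,}\\
\text{are within a factor $D$ of $\ell_{l'}/\ell_l$.}
\end{gathered}
\end{equation}
In what follows the times $l,l',m$ lie in $[j,0]$.

\smallskip
\emph{Step 1: the arcs are short.} If $l\le-n_*$ and $z_l\in K'$, then Lemma
\ref{diverge} and \eqref{distortion} give
\begin{equation}\label{window}
\ell_l\le\frac DT\sum_{l\le l'\le l+n_*}\ell_{l'} .
\end{equation}
For large $T$ it follows that $\ell_l\le\eps$ at every free time. By Lemma
\ref{backward}, $\ell_l\le C\eps$ at every time, and $S_j$ is at most $C$ times
the sum of the $\ell_l$ over the free times.

\smallskip
\emph{Step 2: good times.} Let $\#(l,l']$ be the number of free times in
$(l,l']$. Call a free time $l$ \emph{good} if
$\ell_{l'}\kappa^{\#(l,l']/2}\le\ell_l$ for all free $l'\ge l$. Given a free
time $l$, choose a free $l'\ge l$ which maximizes
$\ell_{l'}\kappa^{\#(l,l']/2}$. Then $l'$ is good and
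$\ell_l\le\kappa^{\#(l,l']/2}\ell_{l'}$. Summing a geometric series, we get
\begin{equation}\label{good}
S_j\le C\sum_{l\text{ good}}\ell_l .
\end{equation}

Let $l$ be good and let $l'\ge l$ be arbitrary. Let $l''$ be the first free time
$\ge l'$. Then $\#(l,l'']\le l'-l+1$, and $\ell_{l'}\le C\ell_{l''}$ by Lemma
\ref{backward}. Hence
\[
e^{-\theta(l'-l)}U_{l,l'}\le\ell_{l'}/\ell_l\le C\kappa^{-(l'-l)/2}.
\]
Recall that $|s_z|\le\kappa|u_z|$. It follows that an $s$-curve at time $l$
whose images remain $s$-curves is contracted by $\hat g_{l,l'}$ by a factor at
most
\begin{equation}\label{contract}
(\kappa e^\theta)^{l'-l}U_{l,l'}\le C\kappa^{(l'-l)/4}.
\end{equation}

\smallskip
\emph{Step 3: boxes.} For good $l$ let $h_l$ be the second component of
$\hat g_{l,0}$. Its level curves are graphs over the $\xi$-axis, and they and
their images up to time $0$ are $s$-curves. Through each $w'\in\gamma_l$ take
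the arc of the level curve on which $|\xi-\xi(w')|\le\eps$. Let $B_l$ be the
union of these arcs.

If $w$ lies on the arc through $w'$, then by \eqref{contract} the distances
between the orbits of $w$ and $w'$ sum to at most $C\eps$. Together with Step 1
this has two consequences. First, the orbit of $w$ stays within $C\eps<r$ of
the origin up to time $0$, so it represents a true orbit of $f$. Second, by
Lemma \ref{compare}, $u$-vectors at $w$ and at $w'$ have comparable growths up
to any time $l'\le0$, \emph{with a constant independent of $L$}. In particular
$|\partial_\eta h_l(w)|$ is comparable to the derivative $|dh_l/d\eta|$ along
$\gamma_l$ at $w'$. Using $(\xi,h_l)$ as coordinates, we find
\[
\operatorname{area}(B_l)=\iint\frac{d\xi\,dh_l}{|\partial_\eta h_l|}
\approx\eps\,\ell_l .
\]
Since $z_l\in K$, the set $\tilde B_l=\psi_{z_l}(B_l)\subset M$ has area at
least $c\eps\ell_l$.

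\smallskip
\emph{Step 4: returns are rare.} Call $m$ a \emph{return} if
$\dist(z_{m+n},z_n)\le C_1\eps$ for all $i\le n\le0$. Here $C_1$ is chosen so
that the orbits in Step 3 stay within $C_1\eps/2$ of the reference orbit in
$M$. Time $0$ is a return. If $\eps$ is small, then $z_m\in K'$ for every return
$m$.

We claim that distinct returns differ by more than $n_*$. Let $n\in[i,0]$ be the
exit of a passage of length at least $n_*$. Suppose that $m$ and $m-R$ are
returns, with $1\le R\le n_*$. Then $z_{m-R+n}$ is within $C_1\eps$ of both
$z_n$ and $z_{n-R}$. These two points belong to the same passage. In it $|y|$
increases by a definite factor at each step, and $|y|\approx1$ at the exit. So
$\dist(z_n,z_{n-R})\ge c$, a contradiction for small $\eps$.

The intervals $[m,m+n_*]$ attached to the negative returns are therefore
disjoint and contained in $[j,0]$. By \eqref{window},
\begin{equation}\label{returns}
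\sum_{m<0\text{ a return}}\ell_m\le CDL/T .
\end{equation}

\smallskip
\emph{Step 5: overlaps.} Consider the good times $\le i$; the only other good
time is $0$. Call such a time $l'$ \emph{covered} if $\tilde B_{l'}$ meets
$\tilde B_l$ for some good $l$ with $l'<l\le i$. The boxes of the uncovered
times are pairwise disjoint. By Step 3,
\[
\sum_{l'\text{ uncovered}}\ell_{l'}\le C/\eps .
\]

Let $l'$ be covered, let $\zeta\in\tilde B_{l'}\cap\tilde B_l$, and put
$m=l'-l<0$. For $0\le n\le|l|$ the point $f^n(\zeta)$ is within $C_1\eps/2$ of
both $z_{l+n}$ and $z_{l'+n}$. Since $l\le i$, the time $m$ is a return.

We compute $\|Df^{|l|}(\zeta)\|$ in two ways: in the charts from $z_l$ to
$z_0$, and in the charts from $z_{l'}$ to $z_m$. These four points lie in $K'$,
where the charts are uniformly bi-Lipschitz. By Lemma \ref{compare}, Step 3 and
\eqref{distortion}, the norm is within a factor $CD$ of both $\ell_0/\ell_l$
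and $\ell_m/\ell_{l'}$. As $\ell_0=\eps$, we obtain
\[
\ell_{l'}\le CD^2\,\ell_l\,\ell_m/\eps .
\]
The pair $(l,m)$ determines $l'$. So, by \eqref{returns},
\[
\sum_{l'\text{ covered}}\ell_{l'}\le\frac{CD^3L^2}{\eps T}\le1
\]
if $T$ is large.

Now \eqref{good} gives $S_j\le C(\eps+1/\eps+1)$, with $C$ independent of $L$.
We take $L$ larger than this number, and the induction is complete. Finally
\eqref{total} and \eqref{distortion} give
$\sum_{j_0\le j\le0}U_{j,0}^{-1}\le DL/\eps$ for every $j_0$. This proves the
proposition. \qed

\section{Lyapunov exponents}\label{lyapunov}

We first extend the bound on $Z$ to all free times.

\begin{lemma}\label{everywhere}
Assume {\rm(b)}. There are a neighbourhood $\U$ of $Y$ and $C_0>1$ such that
$Z(z)\le C_0$ for every $z\in K$ whose orbit lies in $\U$.
\end{lemma}

\begin{proof}
Take $n_*$ and $\U$ from Proposition \ref{core}. Choose $\delta_*>0$ such that,
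if $\dist(z_j,X)<\delta_*$, then $j$ is bound and its bound period contains a
passage of length at least $n_*$. Let $\Lambda_*$ be the set of points of $Y$
whose orbits stay at distance at least $\delta_*$ from $X$. It is a compact
invariant subset of $\Lambda^\circ$. By Proposition \ref{domination} and Lemma
\ref{geometry}(i) it has a dominated splitting. Its periodic points are
saddles, and it contains no irrational curve. By the theorem of Pujals and
Sambarino it is uniformly hyperbolic. Since it contains no sink or source,
$\|Df^n\|\to\infty$ uniformly on $\Lambda_*$.

If $z_0$ and $z_n$ are at distance at least $\delta_*$ from $X$, then $U_{0,n}$
is comparable to $\|Df^n(z)\|$, with a constant depending on $\delta_*$. Hence,
by compactness and after shrinking $\U$, there are $n,n'$ such that
$U_{0,n}\ge2$ whenever $z_j\in\U$ and $\dist(z_j,X)\ge\delta_*$ for all
$|j|\le n'$. It follows that $U_{j,l}\ge c\,e^{c(l-j)}$ on every orbit segment
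in $\U$ which stays at distance at least $\delta_*$ from $X$.

Let $z\in K$ have its orbit in $\U$. Let $m\le0$ be the last time, up to $0$,
which ends a bound period containing a passage of length at least $n_*$. The
segment $[m,0]$ stays at distance at least $\delta_*$ from $X$. So, by
Proposition \ref{core},
\[
Z(z)=\sum_{m<j\le0}U_{j,0}^{-1}+U_{m,0}^{-1}Z(z_m)\le C+CC_* .
\]
If there is no such $m$, the same estimate holds with $m=-\infty$ and without
the last term.
\end{proof}

Let $\mu$ be ergodic with $\mu(\Lambda^\circ)=1$. A typical orbit returns
infinitely often to a set at positive distance from $X$, and at those times
$U_{0,n}$ is comparable to $\|Df^n(z)\|$. By Birkhoff's theorem,
\begin{equation}\label{exponent}
\chi^+(\mu)=\lim_{n\to\infty}\frac1n\log U_{0,n}\qquad\mu\text{-almost
everywhere.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
A non-hyperbolic periodic orbit has a zero exponent. So does the invariant
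measure of an irrational curve: by unique ergodicity, a non-zero exponent along
the curve would force its length to shrink or grow under iteration. Thus (a)
implies (b).

Assume (b), and let $\mu$ be ergodic, supported in the set $\U$ of Lemma
\ref{everywhere}, with $\mu(\Lambda^\circ)=1$. We give two lower bounds for
$\chi^+(\mu)$. Let $j<l$ be consecutive free times of a typical orbit. Then
$Z(z_l)\ge1+Z(z_j)/U_{j,l}$ and $1\le Z\le C_0$ at both times. Therefore
\[
U_{j,l}\ge\frac{C_0}{C_0-1}\cdot\frac{Z(z_j)}{Z(z_l)} .
\]
Multiplying these inequalities and using \eqref{exponent}, we get
$\chi^+(\mu)\ge c_1\mu(K)$, where $c_1=\log(C_0/(C_0-1))$.

On the other hand, $[j,l]$ is either a single step or a whole bound period. In
both cases $U_{j,l}\ge c\,e^{c(l-j)}$, by Lemma \ref{bound}(iii) with $d_*=1$.
Hence $\chi^+(\mu)\ge c_2-C\mu(K)$ if $\mu(K)>0$. If $\mu(K)=0$, a typical orbit
is a single bound period, and Lemma \ref{bound}(iii) gives the same bound
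directly. Combining the two bounds,
\[
\chi^+(\mu)\ge\max\{c_1\mu(K),\ c_2-C\mu(K)\}\ge\frac{c_1c_2}{c_1+C}>0 .
\]

The hypotheses are symmetric under replacing $f$ by $f^{-1}$. So, after
shrinking $\U$, the exponent $\chi^-(\mu)$ is also negative and bounded away
from zero. The remaining ergodic measures are the saddles in $P$ and the
finitely many sinks and sources whose orbits leave $\U$. They have non-zero
exponents. This proves the last statement of the theorem, and (a) follows by
ergodic decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use only Sections \ref{charts} and \ref{splitting} and formula
\eqref{exponent}, none of which requires (b). Let $\mu\ne\delta_p$ be ergodic.
By \eqref{depth}, every fold satisfies both
\[
d^{k-1}\gtrsim\lambda^{(1-1/k)n'}\quad\text{and}\quad
d^{k-1}\gtrsim\sigma^{-(1-1/k)n},
\]
where $n'$ and $n$ are the lengths of the preceding and the following passage.
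We use the first inequality for all folds if $\lambda\sigma\ge1$, and the
second for all folds otherwise. Each passage is then used at most once. Lemma
\ref{bound}(iii) shows that a bound period $[j,l]$ with $\nu$ folds satisfies
\[
\log U_{j,l}\ge(\log\sigma-\Delta)(l-j)-C(1+\nu).
\]
In an infinite bound period the same holds from a fixed entry $j$ to any later
exit $l$, up to an additive constant depending on $z_j$.

Every passage is followed by a time outside $V$. So the frequencies of folds,
of bound periods and of free times along a typical orbit are all at most
$C\mu(\Lambda\setminus V)$. By \eqref{exponent},
\[
\chi^+(\mu)\ge\log\sigma-\Delta-C\mu(\Lambda\setminus V).
\]
This also holds for $\mu=\delta_p$. If $\mu_i\to\delta_p$ then
$\mu_i(\Lambda\setminus V)\to0$, which gives the first inequality. The second is
the first applied to $f^{-1}$. The first example in Section \ref{examples}
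shows that both are attained.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} E. Bedford and J. Smillie, \emph{Real polynomial diffeomorphisms
with maximal entropy: tangencies}, Ann. of Math. \textbf{160} (2004), 1--26.

\bibitem{BC} M. Benedicks and L. Carleson, \emph{The dynamics of the H\'enon
map}, Ann. of Math. \textbf{133} (1991), 73--169.

\bibitem{CLR} Y. Cao, S. Luzzatto and I. Rios, \emph{Some non-hyperbolic systems
with strictly non-zero Lyapunov exponents for all invariant measures:
horseshoes with internal tangencies}, Discrete Contin. Dyn. Syst. \textbf{15}
(2006), 61--71; arXiv:math/0306041.

\bibitem{CLR2} Y. Cao, S. Luzzatto and I. Rios, \emph{The boundary of
hyperbolicity for H\'enon-like families}, Ergodic Theory Dynam. Systems
\textbf{28} (2008), 1049--1080.

\bibitem{CP} S. Crovisier and E. Pujals, \emph{Critical set for surface
diffeomorphisms revisited}, arXiv:2601.08208.

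\bibitem{DFLY} D. Damanik, J. Fillman, M. Lukic and W. Yessen,
\emph{Characterizations of uniform hyperbolicity and spectra of CMV matrices},
Discrete Contin. Dyn. Syst. Ser. S \textbf{9} (2016), 1009--1023;
arXiv:1409.6259.

\bibitem{DGG} A. Delshams, M. Gonchenko and S. Gonchenko, \emph{On dynamics and
bifurcations of area-preserving maps with homoclinic tangencies},
arXiv:1407.5473.

\bibitem{LR} R. Leplaideur and I. Rios, \emph{Invariant manifolds and
equilibrium states for non-uniformly hyperbolic horseshoes}, Nonlinearity
\textbf{19} (2006), 2667--2694.

\bibitem{LR2} R. Leplaideur and I. Rios, \emph{Kupka--Smale diffeomorphisms at
the boundary of uniform hyperbolicity: a model}, arXiv:1512.06967.

\bibitem{Man} R. Ma\~n\'e, \emph{Hyperbolicity, sinks and measure in one
dimensional dynamics}, Comm. Math. Phys. \textbf{100} (1985), 495--524.

\bibitem{PRH} E. Pujals and F. Rodriguez Hertz, \emph{Critical points for
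surface diffeomorphisms}, J. Mod. Dyn. \textbf{1} (2007), 615--648.

\bibitem{PS} E. Pujals and M. Sambarino, \emph{Homoclinic tangencies and
hyperbolicity for surface diffeomorphisms}, Ann. of Math. \textbf{151} (2000),
961--1023.

\bibitem{Rio} I. Rios, \emph{Unfolding homoclinic tangencies inside horseshoes:
hyperbolicity, fractal dimensions and persistent tangencies}, Nonlinearity
\textbf{14} (2001), 431--462.

\bibitem{vS} S. van Strien, \emph{Hyperbolicity and invariant measures for
general $C^2$ interval maps satisfying the Misiurewicz condition}, Comm. Math.
Phys. \textbf{128} (1990), 437--495.

\bibitem{Tak1} H. Takahasi, \emph{Prevalence of non-uniform hyperbolicity at the
first bifurcation of H\'enon-like families}, arXiv:1308.4199.

\bibitem{Tak2} H. Takahasi, \emph{Equilibrium measures at temperature zero for
H\'enon-like maps at the first bifurcation}, arXiv:1412.8012.

\end{thebibliography}

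\end{document}
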